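\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage[margin=2.5cm]{geometry}

\numberwithin{equation}{section}

\newcommand{\mH}{{\mathcal H}}
\newcommand{\mD}{{\mathcal D}}
\newcommand{\mC}{\mathbb C}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\bR}{{\bf R}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\vth}{\vartheta}
\newcommand{\p}{\partial}

\newtheorem{predl}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theor}{Theorem}
\newenvironment{proof}{\par\noindent{\bf Proof.}}{\hfill$\scriptstyle\blacksquare$\par\medskip}

\def\beq{\begin{equation}}
\def\eq{\end{equation}}

\begin{document}

\begin{center}
{\Large{\bf A short proof of commutativity for the Hamiltonians}}

\vspace{3mm}

{\Large{\bf of the elliptic q-deformed long-range spin chain}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
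\end{center}

\vspace{3mm}

\begin{abstract}
Matushko and Zotov proved that freezing the anisotropic elliptic spin Ruijsenaars-Macdonald operators at equidistant points gives commuting spin chain Hamiltonians. We give a short proof of this theorem for all ranks and all numbers of sites. The equilibrium conditions come from one cyclic symmetry. The freezing step consists of applying a commutator to a constant function and taking a trace. Commutativity of the spin operators, which the known proofs quote, is proved here as well. The argument uses only the Yang-Baxter equation, unitarity, and the poles and quasi-periodicity of the Baxter-Belavin $R$-matrix.
\end{abstract}

\section{Introduction: spin chains and freezing}

\subsection{Long-range chains}

The Haldane-Shastry chain \cite{HS} and its elliptic version due to Inozemtsev \cite{Inoz} consist of $N$ spins placed at the points $x_j=j/N$ of a circle. Polychronakos \cite{Polych} explained such chains by freezing: one takes a many-body system with spin and fixes the particles at a classical equilibrium. Higher Hamiltonians then come from an expansion of the commuting many-body operators \cite{TH}. For difference operators this leads to the q-deformed Haldane-Shastry chain \cite{Uglov,LPS}.

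Matushko and Zotov \cite{MZ1} constructed difference operators $\mD_1,\dots,\mD_N$ from the elliptic ${\rm GL}_M$ $R$-matrix. For $M=1$ these are the operators $D_k$ of Ruijsenaars \cite{Ruij}. Expand both families in the step $\eta$ of the shifts:
\beq\label{exp}
D_k=D_k^{[0]}+\eta D_k^{[1]}+O(\eta^2)\,,\qquad
\mD_k=\mD_k^{[0]}+\eta \mD_k^{[1]}+O(\eta^2)\,.
\eq
The main result of \cite{MZ2} (Theorem 1 there) makes three assertions. The expressions $\tilde H_k=\Id\,D_k^{[1]}-\mD_k^{[1]}$ are matrix-valued functions. The point $x=(x_1,\dots,x_N)$ is an equilibrium for all flows of the classical spinless model. The matrices $H_k=\tilde H_k(x)$ commute.

\subsection{Known proofs}

The original proof has two stages. The first is the relation $[\mD_k,\mD_l]=0$, which is the subject of \cite{MZ1}. There it is converted into a family of $R$-matrix identities by rearranging ordered products. The first identity is derived from the associative Yang-Baxter equation, and the others follow by an induction in which residues are evaluated. The second stage \cite{MZ2} compares the spin and scalar commutators at order $\eta^2$. The unwanted terms are removed by identities for sums over subsets, which involve the first Eisenstein function.

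The second stage was later formulated in terms of deformation quantization by Chalykh \cite{Ch}, see also \cite{LRS}. Klabbers and Lamers \cite{KL} carried it out for the operators $\mD_k$ at a modular family of equilibria, with $[\mD_k,\mD_l]=0$ as a hypothesis. In the non-relativistic case Chalykh and Matushko \cite{CM} obtained both stages from $R$-matrix Dunkl operators, and they announced a relativistic extension.

\subsection{Purpose and plan of the paper}

\paragraph{Purpose of the paper.} We shorten both stages and prove the theorem without using any result of \cite{MZ1,MZ2}.

In the freezing stage we need no summation identities, no second order differential operators and no commutativity of the scalar operators. The cyclic relabelling of sites is used in \cite[Section 4]{MZ2} to match terms of several sums. We apply it to the classical Hamiltonian before differentiating, which gives all equilibrium conditions at once. After that it is enough to see that $[H_k,H_l]$ is a scalar matrix, because a commutator is traceless.

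For the spin operators we keep the outline of \cite{Ruij,MZ1}: remove the poles, then use quasi-periodicity. We also keep the action of the symmetric group by which the operators were constructed in \cite{Uglov,LPS,MZ1}. The simplification is that this action already removes the poles, by an argument with a single $R$-matrix. Ordered products are never rearranged, their residues are never evaluated, and the associative Yang-Baxter equation is not needed. The idea of pairing the poles of two coefficients related by a reflection is taken from the residue description of Hecke algebras by Ginzburg, Kapranov and Vasserot \cite{GKV}, developed for elliptic difference operators by Rains \cite{Rains}.

\paragraph{Plan of the paper.} Section \ref{sect2} contains the definitions. Section \ref{sect3} derives the theorem from $[\mD_k,\mD_l]=0$, and Section \ref{sect4} proves this relation. For a reader who accepts \cite{MZ1}, as the earlier proofs do, Section \ref{sect3} is the whole proof. Section \ref{sect5} treats the other versions of the chain considered in \cite{MZ2}. The theorem is stated in full in the Conclusion, and the $R$-matrix is written out in the Appendix.

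\section{$R$-matrix and spin operators}\label{sect2}

\subsection{Properties of the $R$-matrix}

Let $\Gamma=\mZ\oplus\mZ\tau$ with ${\rm Im}\,\tau>0$, and let $\hbar\notin\Gamma$. The Kronecker function $\phi(u)=\phi(u,\hbar)$ from (\ref{Kr}) has period $1$. Its poles are simple and lie at $\Gamma$, its residue at $0$ is $1$, and its zeros lie at $-\hbar+\Gamma$. Let $R_{12}(u)$ be the Baxter-Belavin $R$-matrix (\ref{BB}) and put $\bar R_{12}(u)=R_{12}(u)/\phi(u)$. We use three standard properties.

\begin{itemize}
\item[(R1)] The Yang-Baxter equation and unitarity hold:
$$
\bar R_{12}(u)\bar R_{13}(u+v)\bar R_{23}(v)=\bar R_{23}(v)\bar R_{13}(u+v)\bar R_{12}(u)\,,\qquad
\bar R_{12}(u)\bar R_{21}(-u)=\Id\,.
$$
\item[(R2)] The poles of $R_{12}(u)$ are simple and lie at $\Gamma$. The residue at $0$ is the permutation matrix $P_{12}$. Hence $\bar R_{12}(u)$ is holomorphic outside $-\hbar+\Gamma$, and $\bar R_{12}(0)=P_{12}$.
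\item[(R3)] For $\om=m+n\tau\in\Gamma$ there is $U\in{\rm GL}_M$, equal to $1$ if $\om\in M\Gamma$, such that
$$
R_{12}(u+\om)=e^{-2\pi\imath n\hbar/M}\,U_1^{-1}R_{12}(u)U_1\,,\qquad
R_{12}(u-\om)=e^{2\pi\imath n\hbar/M}\,U_2^{-1}R_{12}(u)U_2\,.
$$
\end{itemize}
Property (R1) is classical \cite{BB}, and it is the only result quoted in the proof of the theorem. Properties (R2) and (R3) are checked in the Appendix.

\subsection{Spin Ruijsenaars-Macdonald operators}

The operators act on meromorphic functions of $z\in\mC^N$ with values in $\mH=(\mC^M)^{\otimes N}$. Write $z_{ij}=z_i-z_j$ and $\bar R_{ij}=\bar R_{ij}(z_{ij})$, and let $e_1,\dots,e_N$ be the standard basis of $\mC^N$. For a subset $I=\{i_1<\dots<i_k\}$ of $\{1,\dots,N\}$ put
\beq\label{notation}
e_I=\sum_{i\in I}e_i\,,\qquad \p_I=\sum_{i\in I}\p_{z_i}\,,\qquad
(p_If)(z)=f(z-\eta e_I)\,,\qquad
A_I=\prod_{i\in I,\ j\notin I}\phi(z_{ji})\,,
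\eq
\beq\label{RI}
\bR_I=\overleftarrow{\prod_{j<i_1,\ j\notin I}}\bar R_{ji_1}\
\overleftarrow{\prod_{j<i_2,\ j\notin I}}\bar R_{ji_2}\ \cdots\
\overleftarrow{\prod_{j<i_k,\ j\notin I}}\bar R_{ji_k}\,.
\eq
In each product $j$ decreases from left to right. The scalar and the spin operators are
\beq\label{Dk}
D_k=\sum_{|I|=k}A_I\,p_I\,,\qquad
\mD_k=\sum_{|I|=k}X_I\,,\qquad X_I=A_I\,\bR_I\,p_I\,\bR_I^{-1}\,.
\eq
Moving the shift to the right, we get
\beq\label{aI}
X_I=a_I(z)\,p_I\,,\qquad a_I(z)=A_I(z)\,\bR_I(z)\,\bR_I^{-1}(z-\eta e_I)\,.
\eq
Since $p_I=1-\eta\p_I+O(\eta^2)$, the Leibniz rule gives the first assertion of the theorem:
\beq\label{Hk}
\mD_k^{[1]}=\Id\,D_k^{[1]}-\tilde H_k\,,\qquad
\tilde H_k=\sum_{|I|=k}A_I\,\bR_I\,\big(\p_I\bR_I^{-1}\big)\,.
\eq
The functions $A_I$ and $\tilde H_k$ depend only on the differences $z_{ij}$.

\section{Freezing through cyclic symmetry}\label{sect3}

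In this Section $x_j=j/N$ and $\hbar\notin\frac1N\mZ+\tau\mZ$. The condition on $\hbar$ says that the numbers $\phi(x_i-x_j)$, $i\neq j$, are finite and non-zero, as the definition of $\bR_I(x)$ requires. Then each $a_I$ is holomorphic near $(z,\eta)=(x,0)$.

\subsection{Classical spinless model}

The classical Ruijsenaars-Schneider Hamiltonians and their equations of motion are
\beq\label{hk}
h_k(z,v)=\sum_{|I|=k}A_I(z)\prod_{i\in I}e^{-v_i/c}\,,\qquad
\dot z_m=\frac{\p h_k}{\p v_m}\,,\qquad \dot v_m=-\frac{\p h_k}{\p z_m}\,,
\eq
where $c\neq0$ is a constant. The substitution $i\mapsto i+1$ modulo $N$ changes each $x_i-x_j$ by an integer, and $\phi$ has period $1$. Hence $h_k(x+y,v)$ is invariant under the simultaneous cyclic permutation of $y_1,\dots,y_N$ and $v_1,\dots,v_N$. So at $(x,0)$ neither $\p h_k/\p v_m$ nor $\p h_k/\p z_m$ depends on $m$. The latter derivatives add up to zero, because $h_k$ depends on $z$ only through differences. Therefore
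\beq\label{equil}
\frac{\p h_k}{\p z_m}(x,0)=0\,,\qquad
-c\,\frac{\p h_k}{\p v_m}(x,0)=\sum_{|I|=k,\ I\ni m}A_I(x)=\alpha_k\,,
\eq
with $\alpha_k$ independent of $m$. The same equalities hold after a common translation of all $x_m$. Thus
\beq\label{motion}
z_m(t)=x_m-\alpha_kt/c\,,\qquad v_m(t)=0
\eq
solves (\ref{hk}). The velocities are equal, and the forces and accelerations vanish. This is the meaning of equilibrium in \cite{MZ2}.

\subsection{Quantum spin model}

Apply $\mD_k$, column by column, to the constant function $\Id$. By (\ref{aI}) and (\ref{Hk}) the result is
\beq\label{Wk}
W_k(z)=\sum_{|I|=k}a_I(z)=h_k(z,0)\,\Id-\eta\tilde H_k(z)+O(\eta^2)\,.
\eq
By (\ref{equil}), $x$ is a critical point of $h_l(z,0)$. So the Taylor formula gives
$$
W_l(x-\eta e_I)=W_l(x)+\eta^2\Big(\tfrac12\,\p_I^2h_l(x,0)\,\Id+\p_I\tilde H_l(x)\Big)+O(\eta^3)\,.
$$
Multiply this on the left by $a_I(x)=A_I(x)\,\Id+O(\eta)$ and sum over $|I|=k$. The terms with $\tilde H_l$ disappear, since by (\ref{equil})
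$$
\sum_{|I|=k}A_I(x)\,\p_I\tilde H_l(x)=\alpha_k\sum_{m=1}^N\p_{z_m}\tilde H_l(x)=0\,.
$$
What remains is
\beq\label{prod}
(\mD_k\mD_l\,\Id)(x)=W_k(x)W_l(x)+\eta^2\gamma_{kl}\,\Id+O(\eta^3)
\eq
for some number $\gamma_{kl}$. The leading term of (\ref{Wk}) is scalar, so $[W_k(x),W_l(x)]=\eta^2[H_k,H_l]+O(\eta^3)$. If $\mD_k$ and $\mD_l$ commute, then (\ref{prod}) yields
$$
[H_k,H_l]=(\gamma_{lk}-\gamma_{kl})\,\Id\,.
$$
The left-hand side has trace zero, hence both sides vanish. We have obtained

\begin{predl}\label{freeze}
The point $(x,0)$ is an equilibrium of every flow (\ref{hk}) in the sense of (\ref{equil}), (\ref{motion}). If $[\mD_k,\mD_l]=0$, then $H_k=\tilde H_k(x)$ commutes with $H_l=\tilde H_l(x)$.
\end{predl}

\section{Proof of commutativity for the spin operators}\label{sect4}

Let $K_w$, $w\in S_N$, permute the variables and the tensor factors together, so that conjugation by $K_w$ replaces each index $i$ by $w(i)$. For the transposition $s_m=(m,m+1)$ put
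$$
\sigma_m=\bar R_{m,m+1}K_{s_m}\,.
$$
By (R1), $\sigma_m^2=1$ and $\sigma_m\sigma_{m+1}\sigma_m=\sigma_{m+1}\sigma_m\sigma_{m+1}$. Also, $\sigma_m$ and $\sigma_n$ commute for $|m-n|>1$. We get a representation $w\mapsto\sigma_w=G_wK_w$ of $S_N$, where $G_w$ is a product of matrices $\bar R_{ij}$. The first lemma is the observation behind the definition of $\mD_k$ in \cite[Section 2.2]{MZ1}.

\begin{lemma}\label{lem1}
For all $w$ and $I$ we have $\sigma_wX_I\sigma_w^{-1}=X_{w(I)}$.
\end{lemma}
\begin{proof}
Let $I_0=\{1,\dots,k\}$. The operator $X_{I_0}=A_{I_0}p_{I_0}$ commutes with $\sigma_m$ for $m\neq k$, so $\sigma_wX_{I_0}\sigma_w^{-1}$ depends only on $I=w(I_0)$. It suffices to show, for one such $w$, that it equals $X_I$.

We have $G_{ws_m}=G_w\bar R_{w(m),w(m+1)}$. That is, replacing adjacent letters $j,i$ by $i,j$ in the word $w(1),\dots,w(N)$ multiplies $G_w$ on the right by $\bar R_{ji}$. Start from the word $1,\dots,N$, move $i_1$ to the first place, then $i_2$ to the second place, and so on. This produces $w$ with $w(I_0)=I$, and $G_w$ is exactly the product (\ref{RI}). Hence $\sigma_wX_{I_0}\sigma_w^{-1}=\bR_IA_Ip_I\bR_I^{-1}=X_I$.
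\end{proof}

Fix $k\neq l$. Put $\varepsilon_{I,J}=1$ if $(|I|,|J|)=(k,l)$, $\varepsilon_{I,J}=-1$ if $(|I|,|J|)=(l,k)$, and $\varepsilon_{I,J}=0$ otherwise. For $\la\in\{0,1,2\}^N$ let $(p^\la f)(z)=f(z-\eta\la)$. By (\ref{aI}),
\beq\label{comm}
[\mD_k,\mD_l]=\sum_\la C_\la\,p^\la\,,\qquad
C_\la=\sum_{e_I+e_J=\la}\varepsilon_{I,J}\,b_{I,J}\,,\qquad
b_{I,J}=a_I(z)\,a_J(z-\eta e_I)\,.
\eq
Lemma \ref{lem1} gives $\sigma_wC_\la p^\la\sigma_w^{-1}=C_{w\la}p^{w\la}$, where $we_i=e_{w(i)}$. In other words,
\beq\label{cov}
C_{w\la}=G_w(z)\,\big(K_wC_\la K_w^{-1}\big)\,G_w^{-1}(z-\eta\,w\la)\,.
\eq
We view all coefficients as meromorphic functions of $(z,\eta)\in\mC^{N+1}$. By (R2) and unitarity, every factor $\bar R^{\pm1}$ in (\ref{comm}) and (\ref{cov}) is holomorphic near the origin. So a pole along a hyperplane through the origin can come only from the scalar factors $A_I$.

\begin{lemma}\label{lem2}
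Let $\la_i=\la_j=1$ with $i\neq j$, and put $\mu=\la+e_i-e_j$. If $C_\mu=0$, then $C_\la$ has no pole along $\eta=z_{ij}$.
\end{lemma}
\begin{proof}
By (\ref{cov}) we may take $(i,j)=(1,2)$. Put $s=s_1$ and $g(z)=\bar R_{12}(z_{12})P_{12}$, so that $(\sigma_1f)(z)=g(z)f(sz)$. The relation $X_{sJ}\sigma_1=\sigma_1X_J$ reads $a_{sJ}(z)g(z-\eta e_{sJ})=g(z)a_J(sz)$. Hence
\beq\label{pair}
a_J(z)+a_{sJ}(z)\,g(z-\eta e_{sJ})=a_J(z)+g(z)\,a_J(sz)\,.
\eq
The right-hand side has no pole along $z_1=z_2$. Indeed, the pole of $a_J$ there is at most simple, $s$ changes the sign of $z_{12}$, and $g=\Id$ on this hyperplane by (R2).

Let $e_I+e_J=\la$. The term $b_{I,J}$ can have a pole along $\eta=z_{12}$ only through $A_J(z-\eta e_I)$, and only if $1\in I$ and $2\notin I$. For such a pair, substitute $z-\eta e_I$ for $z$ in (\ref{pair}) and multiply on the left by $a_I(z)$. We find that
$$
b_{I,J}+b_{I,sJ}\;g(z-\eta\mu)
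$$
has no pole along $\eta=z_{12}$. The map $(I,J)\mapsto(I,sJ)$ preserves $\varepsilon_{I,J}$ and takes these pairs bijectively onto all pairs in the sum for $C_\mu$. Thus $C_\la+C_\mu\,g(z-\eta\mu)$ has no pole along $\eta=z_{12}$.
\end{proof}

For ordered $\la$ the denominators in $\bar R=R/\phi$ cancel against the scalar factors. To see this we only count the factors, and their order plays no role.

\begin{lemma}\label{lem3}
Let $\la_1\geq\dots\geq\la_N$ and $e_I+e_J=\la$. Then $b_{I,J}=\kappa_\la F_{I,J}$, where
$$
\kappa_\la=\prod_{\la_m>\la_n}\phi(z_{nm})\prod_{\la_m-\la_n=2}\phi(z_{nm}+\eta)\,,
$$
and $F_{I,J}$ is a product, in some order, of the following matrices, each taken once:
\beq\label{factors}
R_{ji}(z_{ji})\,,\quad R_{ij}(z_{ij}-\eta)\,,\qquad i\in I\setminus J\,,\quad j\in J\setminus I\,.
\eq
\end{lemma}
\begin{proof}
If $j<i$, $i\in I$ and $j\notin I$, then $1\geq\la_j\geq\la_i\geq1$, so $(i,j)$ is a pair as in (\ref{factors}). Thus $\bR_I$ consists of the factors $\bar R_{ji}$ for these pairs with $j<i$. Likewise $\bR_J$ consists of the factors $\bar R_{ij}$ for these pairs with $i<j$. In particular $\bR_J(z-\eta\la)=\bR_J(z)$, and
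$$
b_{I,J}=A_I(z)A_J(z-\eta e_I)\cdot\bR_I(z)\cdot\big(\bR_I^{-1}\bR_J\big)(z-\eta e_I)\cdot\bR_J^{-1}(z)\,.
$$
By unitarity, the two outer matrices together contain each $\bar R_{ji}(z_{ji})$ once, and the middle one contains each $\bar R_{ij}(z_{ij}-\eta)$ once. Finally, the definition (\ref{notation}) gives
$$
A_I(z)A_J(z-\eta e_I)=\kappa_\la\prod_{i\in I\setminus J,\ j\in J\setminus I}\phi(z_{ji})\,\phi(z_{ij}-\eta)\,,
$$
and the last product turns every $\bar R$ into $R$.
\end{proof}

\begin{predl}\label{commute}
$[\mD_k,\mD_l]=0$ for all $k,l=1,\dots,N$.
\end{predl}
\begin{proof}
The coefficients $C_\la$ are meromorphic in $\hbar$, so we may assume that $d\hbar\notin\Gamma$ for all integers $d>0$. Suppose that some $C_\la$ is non-zero, and choose such $\la$ with the largest number $r$ of entries equal to $2$. By (\ref{cov}) we may take $\la_1\geq\dots\geq\la_N$. Consider
$$
F(z,\eta)=C_\la/\kappa_\la=\sum_{e_I+e_J=\la}\varepsilon_{I,J}F_{I,J}\,.
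$$
In each term with $\varepsilon_{I,J}\neq0$ the number of pairs $(i,j)$ in (\ref{factors}) is $d=(k-r)(l-r)$. If $d=0$, then $F_{I,J}=F_{J,I}=\Id$ and the terms cancel. So $d>0$.

By Lemma \ref{lem3} and (R2), the poles of $F$ in $\eta$ can lie only at $\eta\in z_{ij}+\Gamma$ with $\la_i=\la_j=1$, $i\neq j$. The vector $\la+e_i-e_j$ has $r+1$ entries equal to $2$, so its coefficient vanishes and Lemma \ref{lem2} applies. As $\kappa_\la$ does not vanish identically on $\eta=z_{ij}$, the function $F$ has no pole there. In the list (\ref{factors}) every index stands equally often in the first and in the second place. So the exponential factors in (R3) cancel, and
$$
F(z+\om e_i,\eta)=U_i^{-1}F(z,\eta)\,U_i\,,\qquad \om\in\Gamma\,.
$$
Hence there is no pole along $\eta=z_{ij}+\om$ either. For generic $z$ the function $F$ is therefore entire in $\eta$.

Each term has $d$ factors depending on $\eta$, so (R3) also gives
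$$
F(z,\eta+M)=F(z,\eta)\,,\qquad F(z,\eta+M\tau)=e^{2\pi\imath d\hbar}F(z,\eta)\,.
$$
By the first equality $F=\sum_{n\in\mZ}F_n(z)e^{2\pi\imath n\eta/M}$. By the second, $(e^{2\pi\imath n\tau}-e^{2\pi\imath d\hbar})F_n=0$. Since $d\hbar\notin\Gamma$, all $F_n$ vanish. This contradicts $C_\la\neq0$.
\end{proof}

\section{Ruijsenaars form and trigonometric models}\label{sect5}

The proof of the main theorem is now complete. Its variants from \cite{MZ2} follow in a few lines, by the reductions used there.

\paragraph{Ruijsenaars form.} Here $X_I$ is replaced by $\sqrt{A_I}\,\bR_Ip_I\bR_I^{-1}\sqrt{A_{I^c}}$, where $I^c$ is the complement of $I$, and similarly in the scalar case. The effect on $\tilde H_k$ and $h_k$ is to replace $A_I$ by $\sqrt{A_I}\sqrt{A_{I^c}}$. By periodicity of $\phi$, both $A_I(x)$ and $A_{I^c}(x)$ equal
$$
\prod_{m=1}^{N-1}\phi(m/N)^{|I|}\Big/\prod_{i,j\in I,\ i\neq j}\phi(x_i-x_j)\,.
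$$
Choose the two roots to agree at $x$. Then the matrices $H_k$ do not change. The cyclic symmetry also persists near $x$, and with it (\ref{equil}) and (\ref{motion}).

\paragraph{Trigonometric models.} Now $\phi(u)=\pi\cot\pi u+\pi\cot\pi\hbar$, and Section 3.1 applies unchanged. Suppose that a trigonometric $R$-matrix is a locally uniform limit of $(V\otimes V)R(u)(V\otimes V)^{-1}$ as ${\rm Im}\,\tau\to\infty$, with $V$ independent of $u$, as in \cite{AHZ}. Then its Hamiltonians are limits of $V^{\otimes N}H_k(V^{\otimes N})^{-1}$, so they commute.

The ${\rm U}_q(\widehat{\rm gl}_M)$ $R$-matrix can be treated directly. It satisfies (R1) and (R2) with $\Gamma=\mZ$, has period $1$, and is bounded as ${\rm Im}\,u\to\pm\infty$. So the function $F$ in the proof of Proposition \ref{commute} is entire and bounded in $\eta$, hence constant. It vanishes at $\eta=0$, where $b_{I,J}=A_IA_J\,\Id=b_{J,I}$. The rest of the argument is the same.

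\section{Conclusion}

Formula (\ref{Hk}) together with Propositions \ref{freeze} and \ref{commute} establishes Theorem 1 of \cite{MZ2}:

\begin{theor}[Matushko, Zotov]
Let $M,N\geq1$, ${\rm Im}\,\tau>0$ and $\hbar\notin\frac1N\mZ+\tau\mZ$. Let $D_k$ and $\mD_k$ be the operators (\ref{Dk}) built from the Baxter-Belavin ${\rm GL}_M$ $R$-matrix, expanded as in (\ref{exp}), and let $x_j=j/N$. Then for all $k,l=1,\dots,N$:
\begin{enumerate}
\item $\mD_k^{[1]}=\Id\,D_k^{[1]}-\tilde H_k$, where $\tilde H_k$ is the ${\rm End}(\mH)$-valued function (\ref{Hk}), which contains no differential operators.
\item The Hamiltonians $H_k=\tilde H_k(x)$ satisfy $[H_k,H_l]=0$.
\item The point $z=x$, $v=0$ is an equilibrium of the classical spinless model (\ref{hk}): in each flow all $\dot z_m$ are equal, while $\dot v_m=0$ and $\ddot z_m=0$.
\end{enumerate}
\end{theor}

All these identities are meromorphic in $\hbar$. They therefore extend to any excluded value of $\hbar$ at which the quantities involved stay finite.

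\section{Appendix: elliptic functions and the $R$-matrix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

Let $\vth(u)$ be the odd Jacobi theta function. Its zeros are simple and lie at $\Gamma$, and it satisfies $\vth(u+1)=-\vth(u)$ and $\vth(u+\tau)=-e^{-\pi\imath\tau-2\pi\imath u}\vth(u)$. The Kronecker function and its transformation law are
\beq\label{Kr}
\phi(u,y)=\frac{\vth'(0)\,\vth(u+y)}{\vth(u)\,\vth(y)}\,,\qquad
\phi(u+m+n\tau,y)=e^{-2\pi\imath ny}\phi(u,y)\,.
\eq
Put $\zeta=e^{2\pi\imath/M}$ and $Q={\rm diag}(\zeta,\zeta^2,\dots,\zeta^M)$. Let $\Lambda_{ij}=1$ if $j\equiv i+1$ modulo $M$, and $\Lambda_{ij}=0$ otherwise. Then $\Lambda Q=\zeta Q\Lambda$ and $Q^M=\Lambda^M=1$. With $T_{ab}=Q^a\Lambda^b$, the Baxter-Belavin $R$-matrix in the normalization of \cite{MZ2} is
\beq\label{BB}
R_{12}(u)=\frac1M\sum_{a,b=0}^{M-1}\varphi_{ab}(u)\,T_{ab}\otimes T_{ab}^{-1}\,,\qquad
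\varphi_{ab}(u)=e^{2\pi\imath bu/M}\,\phi\Big(u,\frac{\hbar+a+b\tau}{M}\Big)\,.
\eq
The poles of $\varphi_{ab}$ are simple and lie at $\Gamma$, with residue $1$ at $0$. The matrices $T_{ab}$ and $T_{ab}^{-1}/M$ form dual bases for the trace form, so $\frac1M\sum T_{ab}\otimes T_{ab}^{-1}=P_{12}$. This proves (R2). For $\om=m+n\tau$ take $U=Q^m\Lambda^n$. Then
$$
\varphi_{ab}(u\pm\om)=\big(e^{-2\pi\imath n\hbar/M}\zeta^{mb-na}\big)^{\pm1}\varphi_{ab}(u)\,,\qquad
U^{-1}T_{ab}^{\pm1}U=\zeta^{\pm(mb-na)}\,T_{ab}^{\pm1}\,,
$$
which proves (R3).

\end{document}
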